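# A short completeness proof for the relational syllogistic with full Boolean reasoning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanov and Vakarelov proved strong completeness of a calculus for the relational syllogistic with Boolean operations on sets and on relations, and with converse. We give a short proof of the same theorem for the same calculus. The key observation is that any pair of nonzero set terms can be shrunk until "some–some" and "all–all" agree on a given finite set of relational terms. On such a pair, the Boolean axioms for relations become truth tables. This gives a finite model of each consistent formula directly, and compactness finishes the proof.

## 1. Previous work and what is new

The following is the main theorem of Ivanov and Vakarelov [5]. The definitions are recalled in Section 2.

**Theorem.** *A set of formulas is consistent if and only if it has a model.*

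There is no restriction on the cardinality of the set or of the language.

The proof in [5] is the only earlier proof I know of. It combines a canonical construction of Balbiani, Tinchev and Vakarelov [1] with the copying method from Boolean modal logic [3]. The completeness theorems for relational syllogistics in [6, 7], and the simplified proofs for modal logics with intersection in [8], concern other calculi.

**What is new is the proof.** It removes the need for an algebra of relational terms and for a representation of that algebra. The table shows what replaces each part of [5], with section numbers from the arXiv version.

| In [5] | Here |
|---|---|
| Theories with distinguished variables, language extension, transfinite Lindenbaum lemma (§4.2) | One sequence of formulas, and compactness |
| Formal derivations showing that relational terms form a Boolean algebra (§4.3, Appendix A) | Not needed |
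| Ultrafilters in three Boolean algebras, and filter–ideal separation (§4.4, Appendix B) | Shrinking a pair of set terms finitely often |
| Copying by modular or ordinal arithmetic, with a four-case definition of the relations (§4.4) | A finite product with three levels |
| A separate truth lemma for the empty model (§4.4) | Not needed |

Several ideas are borrowed. Lemma 1 is the usual Henkin argument, also used in [1, 5]. The iteration of the symmetry rule in Lemma 4 comes from [5]. Shrinking a condition until it decides a statement is familiar from forcing. The three cyclic levels of witnesses come from Grädel, Kolaitis and Vardi [4].

All of these steps are proved below, and no lemma of [5] is assumed. Beyond propositional logic and elementary facts about Boolean algebras, we use only first-order compactness [2]: *a set of first-order sentences, in any signature, has a model if each of its finite subsets has one.*

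## 2. The calculus

Fix an infinite set of set variables and a nonempty set of relational variables.

- *Set terms* $a,b,c,\dots$ are built from set variables and $0,1$ using $∩,∪,-$.
- *Relational terms* $α,β,\dots$ are built from relational variables and $0_R,1_R$ using $∩,∪,-,{}^{-1}$.
- *Formulas* are propositional combinations of the atomic formulas $a≤b$ and $Q_1Q_2(a,b)[α]$, where $Q_1,Q_2∈\{∀,∃\}$.

We write $a=b$ for $a≤b∧b≤a$.

A *model* $(W,R,v)$ has a possibly empty domain $W$. It interprets set variables by subsets $v(p)⊆W$ and relational variables by relations $R(r)⊆W^2$. These maps extend to terms by the Boolean operations and converse. The formula $a≤b$ is true if $v(a)⊆v(b)$, and $Q_1Q_2(a,b)[α]$ is true if
$$(Q_1x∈v(a))\,(Q_2y∈v(b))\quad (x,y)∈R(α).$$

The axioms are those of propositional logic, those of Boolean algebra for set terms (without $0≠1$), and the following.

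- **(Eq)** $Q_1Q_2(a,b)[α]∧a=c→Q_1Q_2(c,b)[α]$, and likewise in the second argument.
- **(Add)** $a=0∨b=0→¬∃∃(a,b)[α]$. Also $∃∃(a∪c,b)[α]↔∃∃(a,b)[α]∨∃∃(c,b)[α]$, and likewise in the second argument.
- **(Const)** $¬∃∃(a,b)[0_R]$ and $∀∀(a,b)[1_R]$.
- **(Meet)** $∀∀(a,b)[α∩β]↔∀∀(a,b)[α]∧∀∀(a,b)[β]$.
- **(Join)** $∃∃(a,b)[α∪β]↔∃∃(a,b)[α]∨∃∃(a,b)[β]$.
- **(Neg)** $∀∀(a,b)[-α]↔¬∃∃(a,b)[α]$.
- **(Conv)** $∃∃(a,b)[α^{-1}]↔∃∃(b,a)[α]$.
- **(Link)** $C→P_C(c)$, for each of the three kinds of *linked formula* $C$ in the table below.

| $C$ | $P_C(c)$ |
|---|---|
| $∀∃(a,b)[α]$ | $a∩c=0\ ∨\ ∃∃(c,b)[α]$ |
| $∀∀(a,b)[α]$ | $b∩c=0\ ∨\ ∀∃(a,c)[α]$ |
| $¬∃∀(a,b)[α]$ | $a∩c=0\ ∨\ ¬∀∀(c,b)[α]$ |

The rules are modus ponens and the following, where $p$ is a set variable not occurring in the conclusion.

- **(R)** From $χ→P_C(p)$ infer $χ→C$. These are the rules R1–R3 of [5].
- **(RS)** From $a∩p=0∨∃∃(p,p)[α]$ infer $a=0∨∃∃(a,a)[α∩(β^{-1}∪-β)]$.

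Write $⊢ψ$ if $ψ$ is a theorem. A set $Γ$ is *consistent* if $⊥$ cannot be derived from $Γ$ and the theorems by modus ponens alone. Equivalently, no finite conjunction of members of $Γ$ has a provable negation.

## 3. A finite model for a consistent formula

**Proposition.** *Every consistent formula $φ$ has a finite model.*

Fix $φ$. We work in a countable sublanguage $L$ that contains $φ$ and infinitely many set variables. Provability still refers to the full calculus.

### 3.1. Witnesses

**Lemma 1.** *There is a propositional truth assignment on $L$ under which $φ$ and all theorems in $L$ hold, and under which a linked formula $C$ holds if and only if $P_C(c)$ holds for every set term $c$.*

*Proof.* Enumerate the formulas of $L$ as $ψ_0,ψ_1,\dots$. We define consistent formulas $φ_n$, starting with $φ_0=φ$.

If $φ_n∧ψ_n$ is consistent, let it be $φ_{n+1}$. Otherwise $⊢φ_n→¬ψ_n$, and we let $φ_{n+1}=φ_n$ unless $ψ_n$ is a linked formula $C$. In that case let $φ_{n+1}=φ_n∧¬P_C(p)$, where $p$ is a variable of $L$ occurring in neither $φ_n$ nor $C$. This is consistent: otherwise (R) would give $⊢φ_n→C$, making $φ_n$ inconsistent.

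Say that $ψ$ holds if $⊢φ_n→ψ$ for some $n$. The formulas that hold form a maximal consistent set in $L$ containing $φ$, and so define a truth assignment. If $C$ holds, so does every $P_C(c)$, by (Link). If $C$ fails, some $P_C(p)$ fails by construction. ∎

Fix this assignment. For the rest of Section 3, asserting a formula means that it holds under the assignment.

Identify set terms $a,b$ when $a=b$ holds. This gives a Boolean algebra $B$, possibly with $0=1$. By (Eq), we may use elements of $B$ as arguments of atomic formulas. By (Add), $∃∃$ is *monotone*: it continues to hold when either set argument is enlarged.

### 3.2. Rectangles

A *rectangle* is a pair $ρ=(c,d)$ of **nonzero** elements of $B$. Its *transpose* is $ρ^t=(d,c)$. Pairs are ordered coordinatewise, and $ρ,τ$ always denote rectangles. We write $∃∃ρ[α]$ for $∃∃(c,d)[α]$, and similarly for $∀∀$.

**Lemma 2.** *For all $a,b∈B$ and all $α$:*

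1. $∀∃(a,b)[α]$ *iff* $∃∃(c,b)[α]$ *for all $c$ with* $0<c≤a$.
2. $∀∀(a,b)[α]$ *iff* $∃∃ρ[α]$ *for all* $ρ≤(a,b)$.
3. $∃∀(a,b)[α]$ *iff* $∀∀(c,b)[α]$ *for some $c$ with* $0<c≤a$.
4. $∃∃(a,b)[α]$ *iff* $∀∀ρ[α]$ *for some* $ρ≤(a,b)$.
5. $∀∀(a,b)[α]$ *iff* $¬∃∃(a,b)[-α]$*, and* $∃∀(a,b)[α]$ *iff* $¬∀∃(a,b)[-α]$.

We refer to these statements as (1)–(5).

*Proof.* Let $F$ be an upward closed property of elements of $B$. Since $F(e∩c)$ implies $F(c)$, for every $e∈B$ we have
$$\text{for all }c,\ \ e∩c=0\text{ or }F(c)\quad\Longleftrightarrow\quad F(c)\text{ whenever }0<c≤e.$$
Combine this with Lemma 1 three times:

- For (1), take $e=a$ and $F(c)=∃∃(c,b)[α]$, which is upward closed by monotonicity.
- For (2), take $e=b$ and $F(c)=∀∃(a,c)[α]$, which is upward closed by (1) and monotonicity. Then expand $F$ using (1).
- For (3), take $e=a$ and $F(c)=¬∀∀(c,b)[α]$, which is upward closed by (2). Then negate both sides.

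In (4), the right-to-left direction follows from (2) and monotonicity. Conversely, suppose $∃∃(a,b)[α]$. By (Neg) and (2), some $ρ≤(a,b)$ has $¬∃∃ρ[-α]$. By the direction just proved, no $τ≤ρ$ has $∀∀τ[-α]$. So every $τ≤ρ$ has $∃∃τ[α]$ by (Neg), and (2) gives $∀∀ρ[α]$.

By (4) and (Neg), $∃∃(a,b)[-α]$ holds iff some $ρ≤(a,b)$ has $¬∃∃ρ[α]$. With (2), this gives the first half of (5). The second half follows from the first by (1) and (3). ∎

The equivalences in (5) are also true in every model. Use them to rewrite $φ$ as a formula $φ'$ whose atomic formulas involve only $≤$, $∃∃$ and $∀∃$. Then $φ'$ holds and has the same models as $φ$. Let $T$ be the finite set consisting of $1_R$ and all relational subterms of $φ'$.

By (2), $∀∀ρ[α]$ implies $∃∃ρ[α]$. Say that $ρ$ *decides* $α$ if the two are equivalent, that is, if $∀∀ρ[α]$ holds or $∃∃ρ[α]$ fails. Call $ρ$ *homogeneous* if both $ρ$ and $ρ^t$ decide every term in $T$.

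**Lemma 3.** *Below every rectangle $ρ$ there is a homogeneous rectangle $τ$. Given any term $γ$ with $∃∃ρ[γ]$, we can also require $∀∀τ[γ]$.*

*Proof.* By (4), any rectangle can be shrunk to decide a given term. By (2) and monotonicity, further shrinking preserves the decision. Shrink once for each term in $T$, then do the same for the transpose. For the second claim, begin by using (4) to obtain a rectangle on which $∀∀$ holds for $γ$. This too is preserved by shrinking. ∎

The next lemma will supply the loops of the model. It is the only place where the construction uses (RS).

**Lemma 4.** *For each $c>0$ there is a homogeneous $ρ≤(c,c)$ such that, for all $α∈T$, we have $∃∃ρ[α]$ iff $∃∃ρ^t[α]$.*

*Proof.* List the terms $α$ and $α^{-1}$, for $α∈T$, as $β_1,\dots,β_k$. Put $σ_0=1_R$ and $σ_j=σ_{j-1}∩(β_j^{-1}∪-β_j)$. By induction on $j$,
$$⊢\ a=0∨∃∃(a,a)[σ_j]\qquad\text{for every set term }a.$$
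For $j=0$, use (Const) and the first two (Link) axioms, with all set terms equal to $a$. For the step, apply the induction hypothesis to a variable $p$ not occurring in $a$, weaken $p=0$ to $a∩p=0$, and apply (RS).

Thus $∃∃(c,c)[σ_k]$, and Lemma 3 gives a homogeneous $ρ≤(c,c)$ with $∀∀ρ[σ_k]$.

Let $β$ be a listed term with $∃∃ρ[β]$. By (4) and (5), some $τ≤ρ$ has $¬∃∃τ[-β]$. But $∃∃τ[β^{-1}∪-β]$ holds by (Meet) and (2). So (Join) gives $∃∃τ[β^{-1}]$, and monotonicity and (Conv) give $∃∃ρ^t[β]$.

Taking $β=α$ proves one direction of the lemma. Taking $β=α^{-1}$ and using (Conv) proves the other. ∎

### 3.3. The model

For each atomic subformula $∀∃(a,b)[α]$ of $φ'$ that fails, use (1) to choose a *witness* $w$ with $0<w≤a$ and $¬∃∃(w,b)[α]$. These witnesses and the set variables of $φ'$ generate a finite subalgebra of $B$. Let $A$ be its set of atoms, and put
$$W=A×T×\mathbb Z/3.$$
Write a point as $x=(c_x,α_x,i_x)$. If $0=1$ in $B$, then $W$ is empty, and the argument below applies unchanged.

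Orient each two-element subset of $W$, in such a way that $x→y$ whenever $i_y=i_x+1$. This is possible because $i_y=i_x+1$ and $i_x=i_y+1$ are incompatible modulo 3. Assign to each $(x,y)∈W^2$ a homogeneous rectangle $ρ_{xy}≤(c_x,c_y)$, as follows.

- If $x→y$, choose $ρ_{xy}$ by Lemma 3, making $∃∃ρ_{xy}[α_y]$ hold if $∃∃(c_x,c_y)[α_y]$ does. Put $ρ_{yx}=ρ_{xy}^t$.
- Choose $ρ_{xx}$ by Lemma 4.

For the variables $p,r$ of $φ'$, define
$$v(p)=\{x:c_x≤p\},\qquad R(r)=\{(x,y):∃∃ρ_{xy}[r]\}.$$
Interpret all other variables as empty. Since each $c_x$ is an atom, $v(a)=\{x:c_x≤a\}$ for every set term $a$ of $φ'$.

**Claim 1.** *For $α∈T$, we have $(x,y)∈R(α)$ iff $∃∃ρ_{xy}[α]$.*

*Proof.* Use induction on $α$. The case of a variable is the definition. On $ρ_{xy}$, the predicates $∃∃$ and $∀∀$ agree for all terms in $T$. Hence (Const), (Meet), (Join) and (Neg) are exactly the required clauses for the constants and Boolean operations. For converse,
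$$(x,y)∈R(β^{-1})\iff ∃∃ρ_{yx}[β]\iff ∃∃ρ_{xy}^t[β]\iff ∃∃ρ_{xy}[β^{-1}].$$
The first step is the induction hypothesis and the last is (Conv). The middle step holds by construction if $x≠y$, and by Lemma 4 if $x=y$. ∎

**Claim 2.** *Let $x∈W$, let $α∈T$, and let $b$ be a set term of $φ'$. Then $(x,y)∈R(α)$ for some $y∈v(b)$ iff $∃∃(c_x,b)[α]$.*

*Proof.* Given such a $y$, we have $ρ_{xy}≤(c_x,b)$, so Claim 1 and monotonicity give $∃∃(c_x,b)[α]$.

Conversely, suppose $∃∃(c_x,b)[α]$. By (Add), some $d∈A$ below $b$ has $∃∃(c_x,d)[α]$. Take $y=(d,α,i_x+1)∈v(b)$. Then $x→y$, so $∃∃ρ_{xy}[α]$ by construction, and $(x,y)∈R(α)$ by Claim 1. ∎

*Proof of the Proposition.* We check that each atomic subformula of $φ'$ holds iff it is true in $(W,R,v)$. Note that every $c∈A$ equals $c_x$ for some $x$.

- $a≤b$ holds iff every $c∈A$ below $a$ is below $b$, that is, iff $v(a)⊆v(b)$.
- By (Add), $∃∃(a,b)[α]$ holds iff $∃∃(c,b)[α]$ for some $c∈A$ below $a$. By Claim 2, this is its truth condition.
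- $∀∃(a,b)[α]$ holds iff $∃∃(c,b)[α]$ for every $c∈A$ below $a$. Indeed, if it holds, apply (1). If it fails, any $c∈A$ below its witness has $¬∃∃(c,b)[α]$ by monotonicity. By Claim 2, this is again its truth condition.

Since $φ'$ holds, it is true in this finite model, and so is $φ$. ∎

## 4. Proof of the Theorem

**A set with a model is consistent.** It suffices to show that every theorem is valid, that is, true in all models. The axioms are valid by inspection, and modus ponens preserves validity.

Suppose the premise of (R) or (RS) is valid. Take any model, and reinterpret $p$ as each singleton $\{x\}$ in turn. This does not affect the conclusion, in which $p$ does not occur.

For (R), if $χ$ is true, then $P_C(p)$ is true for every singleton, and this is the truth condition of $C$. For (RS), we obtain $(x,x)∈R(α)$ for every $x∈v(a)$. Every pair $(x,x)$ also belongs to $R(β^{-1}∪-β)$, so the conclusion is true.

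**A consistent set has a model.** Let $Γ$ be consistent. If the empty model satisfies $Γ$, we are done. Otherwise choose $ψ∈Γ$ that is false in the empty model. For each finite $Δ⊆Γ$, the Proposition gives a model of $ψ∧\bigwedge Δ$, which must be nonempty.

The truth conditions in Section 2 express each formula as a first-order sentence, with set variables as unary predicates and relational variables as binary predicates. By compactness, $Γ$ has a model. ∎

**Remark.** Suppose $φ$ has $s$ set variables, $t$ relational subterms, and $m$ atomic subformulas of the forms $∀∃$ and $∃∀$. Then $|A|≤2^{s+m}$ and $|T|≤2t+1$, so the model of Section 3 has at most $3(2t+1)2^{s+m}$ points. The same construction therefore gives the NExpTime upper bound for satisfiability, which [5] obtains by translation into two-variable logic. The other complexity bounds discussed in [5] are separate from the completeness theorem and are not treated here.
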